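\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\II}{\operatorname{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Spectral DDVV-type Inequalities]{Spectral DDVV-type Inequalities and Normal Scalar Curvature of Austere Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the DDVV-type inequality of Ge-Tao-Zhou on the austere subspaces $\Q(p,q)$ by a remainder term with optimal coefficients, expressed through the eigenvalues of the Gram matrix. When no eigenvalue exceeds a quarter of the trace, we obtain the best possible dimension-free bound for each prescribed spectrum, and we show that the threshold $1/4$ is optimal. We also find the optimal DDVV constant and all extremal tuples for every irreducible symmetric space. As applications, we sharpen the classical DDVV inequality and the normal scalar curvature inequality for austere submanifolds of type $\Q(p,q)$, and we prove a Simons-type gap theorem which characterizes a Clifford torus and a Segre submanifold.
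\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Austere submanifolds first appeared in the work of Harvey-Lawson \cite{HL82} on calibrated geometry. They are the submanifolds all of whose shape operators have spectrum symmetric about the origin. Bryant \cite{B91} studied them by means of austere subspaces, that is, linear subspaces of the space $\mathcal{S}_n$ of real symmetric $n\times n$ matrices whose elements all have this property. One of his basic families is
$$\Q(p,q):=\left\{\begin{pmatrix}0&a\\ a^t&0\end{pmatrix}: a\in M(p,q)\right\},\qquad p+q=n,$$
where $M(p,q)$ is the space of real $p\times q$ matrices. Following Ge-Tao-Zhou \cite{GTZ}, a submanifold is called austere of type $\Q(p,q)$ if at every point some orthonormal tangent basis puts all the shape operators into $\Q(p,q)$.

De Smet-Dillen-Verstraelen-Vrancken \cite{DDVV99} conjectured that every submanifold $M^n$ of a real space form $N^{n+m}(\kappa)$ satisfies $\rho+\rho^\bot\leq\|H\|^2+\kappa$. Here $\rho$ and $\rho^\bot$ are the normalized scalar and normal scalar curvatures, and $H$ is the mean curvature vector. To state the algebraic form of this inequality, write $\ip{A}{B}=\tr(AB^t)$. For a tuple $(B_1,\cdots,B_m)$, let $\lambda_1\geq\cdots\geq\lambda_m\geq0$ be the eigenvalues of the Gram matrix $(\ip{B_r}{B_s})$, and let $\lambda_r=0$ for $r>m$. Throughout the paper we put
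$$J:=\sum_{r,s=1}^m\|[B_r,B_s]\|^2,\qquad S:=\sum_{r=1}^m\|B_r\|^2=\sum_r\lambda_r,\qquad \sigma_2:=\sum_{r<s}\lambda_r\lambda_s,$$
and $d:=\dim\Span\{B_1,\cdots,B_m\}$. The conjecture amounts to the DDVV inequality $J\leq S^2$ on $\mathcal{S}_n$, which is a theorem of Ge-Tang \cite{GT08} and Lu \cite{Lu11}. The survey \cite[Question 4.2]{GLTZ24} asks for analogues on austere subspaces and on Lie algebras. In the first direction, Ge-Tao-Zhou \cite[Theorems 1.1 and 1.2]{GTZ} proved
\begin{equation}\label{GTZineq}
J\leq\frac12S^2\ \text{ on }\Q(p,q),\qquad J\leq\frac{d-1}{2d}S^2\ \text{ on }\Q(n-1,1).
\end{equation}
In the second, Fox \cite{Fox} recently settled the case of two elements of a complex simple Lie algebra.

The constant $\frac12$ in (\ref{GTZineq}) cannot be lowered when $p,q\geq2$. Our first result shows that an explicit sum of squares can nevertheless be subtracted from the right-hand side. We call two tuples \emph{equivalent} if they differ by a simultaneous conjugation by an element of $\operatorname{O}(n)$ and a rotation $B_r\mapsto\sum_sR_{sr}B_s$ with $R\in\operatorname{O}(m)$. These operations preserve $J$ and the $\lambda_r$. With $E_{ij}$ the matrix units, the extremal matrices of \cite{GTZ} are the $n\times n$ matrices
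$$C_1:=E_{13}+E_{31}+E_{24}+E_{42},\quad C_2:=E_{23}+E_{32}-E_{14}-E_{41},\quad D_r:=E_{rn}+E_{nr},$$
where $n\geq4$ for $C_1,C_2$, and $1\leq r\leq n-1$.

\begin{thm}\label{thmA}
Suppose $B_1,\cdots,B_m\in\Q(p,q)$. Then
\begin{equation}\label{ineqA}
J\leq\sigma_2+\lambda_1\lambda_2=\frac12S^2-\frac12(\lambda_1-\lambda_2)^2-\frac12\sum_{r\geq3}\lambda_r^2.
\end{equation}
Equality holds exactly when $d\leq1$ or the tuple is equivalent to $(\mu_1C_1,\mu_2C_2,0,\cdots,0)$ for some $\mu_1,\mu_2>0$.
\end{thm}

If no eigenvalue is too large, the term $\lambda_1\lambda_2$ can be removed. In that range the second inequality of (\ref{GTZineq}) holds on every $\Q(p,q)$.

\begin{thm}\label{thmB}
Suppose $B_1,\cdots,B_m\in\Q(p,q)$ and $0<\lambda_1\leq S/4$. Then
\begin{equation}\label{ineqB}
J\leq\sigma_2=\frac12S^2-\frac12\sum_{r}\lambda_r^2,
\end{equation}
and in particular $J\leq\frac{d-1}{2d}S^2$. Equality holds in $(\ref{ineqB})$ for every tuple equivalent to $(\mu_1D_1,\cdots,\mu_dD_d,0,\cdots,0)$ with $\mu_1,\cdots,\mu_d>0$. If $\lambda_1<S/4$, there is no other case of equality.
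\end{thm}

Thus $\sigma_2$ is the exact maximum of $J$ for each prescribed spectrum with $\lambda_1\leq S/4$ and $d\leq\max\{p,q\}$. We show in Section \ref{sec3} that $1/4$ cannot be replaced by a larger number, and that neither coefficient of the remainder in (\ref{ineqA}) can be replaced by a larger universal constant. We do not determine the exact maximum for a prescribed spectrum with $\lambda_1>S/4$ and $d\geq3$.

Theorem \ref{thmA} also improves the classical DDVV inequality.

\begin{cor}\label{corC}
Suppose $B_1,\cdots,B_m\in\mathcal{S}_n$. Then
$$J\leq 2\sigma_2+2\lambda_1\lambda_2=S^2-(\lambda_1-\lambda_2)^2-\sum_{r\geq3}\lambda_r^2.$$
\end{cor}

The use of the eigenvalues $\lambda_r$ in this subject is due to Lu \cite{Lu11}, who estimated the commutators of one symmetric matrix with an orthogonal family. Summing Lu's inequality gives $J\leq2\sigma_2+2\sum_r\lambda_r\lambda_{r+1}$, and Corollary \ref{corC} keeps only the first term of the last sum. Liu-Yang \cite{LY} have refined Lu's inequality when $m>n$, while Li-Zhao \cite{LZ} and Xu-Zhao \cite{XZ} have used it to obtain stability estimates around the extremal pair.

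Next we turn to the constants in (\ref{GTZineq}). The space $\Q(p,q)$ is the noncompact part of a Cartan decomposition of $\mathfrak{so}(p,q)$. In general, let $\mathfrak{g}=\mathfrak{k}\oplus\p$ be a Cartan decomposition of a noncompact real simple Lie algebra, with involution $\vartheta$ and Killing form $\mathcal{B}$. Equip $\mathfrak{g}$ with a positive multiple of the inner product $-\mathcal{B}(X,\vartheta Y)$. Choose a maximal abelian subspace $\mathfrak{a}\subset\p$, regard the restricted roots as vectors in $\mathfrak{a}$, and let $\delta$ be a longest one, with root space $\p_\delta\subset\p$. We call any subspace $\R\delta\oplus\p_\delta$ obtained in this way a \emph{Helgason subspace}. The number $\|\delta\|$ and the dimension $d_0:=1+\dim\p_\delta$ do not depend on the choices.

\begin{thm}\label{thmD}
Suppose $B_1,\cdots,B_m\in\p$ and $d\geq2$. Then
\begin{equation}\label{ineqD}
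J\leq\|\delta\|^2\Big(1-\frac1{\min\{d,d_0\}}\Big)S^2.
\end{equation}
Equality holds exactly when $\lambda_1=\cdots=\lambda_d$ and $B_1,\cdots,B_m$ lie in a common Helgason subspace.
\end{thm}

For $d=2$ this is Helgason's formula for the maximal sectional curvature of a compact irreducible symmetric space \cite[Ch.~VII, \S11]{Hel}. For general $d$ it recovers the constants in (\ref{GTZineq}) and those for symmetric, skew-symmetric and Hermitian matrices \cite{GT08,Lu11,Ge14,GXYZ17}. It also gives the optimal constant for any number of elements of any compact simple Lie algebra.

Theorems \ref{thmA} and \ref{thmB} have the following geometric form. For a submanifold, $S$, $d$ and $\lambda_r$ refer to the tuple of shape operators with respect to an orthonormal normal basis.

\begin{thm}\label{thmE}
Let $M^n\subset N^{n+m}(\kappa)$ be austere of type $\Q(p,q)$. Then at every point
\begin{equation}\label{geoA}
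2(\rho^\bot)^2\leq(\kappa-\rho)^2-\frac{(\lambda_1-\lambda_2)^2+\sum_{r\geq3}\lambda_r^2}{n^2(n-1)^2}.
\end{equation}
At every point where $0<\lambda_1\leq S/4$,
\begin{equation}\label{geoB}
2(\rho^\bot)^2\leq(\kappa-\rho)^2-\frac{\sum_{r}\lambda_r^2}{n^2(n-1)^2},
\end{equation}
and hence $\rho^\bot\leq\sqrt{\frac{d-1}{2d}}\,(\kappa-\rho)$. Equality holds in $(\ref{geoA})$, respectively $(\ref{geoB})$, exactly when the shape operators give equality in $(\ref{ineqA})$, respectively $(\ref{ineqB})$.
\end{thm}

Ge-Tao-Zhou also proved a gap theorem for closed austere submanifolds of type $\Q(p,q)$ in the unit sphere with $S\leq n$. Ge-Jia-Li \cite{GJL} have since classified all closed minimal submanifolds of the unit sphere with $S\leq n$ and $n\geq3$. For type $\Q(p,q)$, our inequalities lead to a weaker pinching condition (Theorem \ref{Simons}). It has a second extremal example, for which $S=2(n-1)$.

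Section \ref{sec2} contains the proofs of the results stated above. Section \ref{sec3} gives the examples which show their sharpness, and Section \ref{sec4} is devoted to the gap theorem.

\section{DDVV-type Inequalities and Normal Scalar Curvature Inequalities}\label{sec2}
\subsection{Preparatory lemmas}
Let $\Omega:=\{1,\cdots,p\}\times\{1,\cdots,q\}$. Its elements are called cells, and its rows and columns are called lines. We write $u\sim v$ if the cells $u,v$ lie on a common line, which includes the case $u=v$. Sums over pairs of cells are always over ordered pairs. For an array $t=(t_u)_{u\in\Omega}$ of nonnegative numbers, put
$$y_i:=\sum_jt_{ij},\qquad z_j:=\sum_it_{ij},\qquad T:=\sum_ut_u,$$
\begin{equation}\label{Gamma}
\Gamma(t):=\sum_{u\not\sim v}t_ut_v=T^2-\sum_iy_i^2-\sum_jz_j^2+\sum_ut_u^2.
\end{equation}
Our main tool is Proposition \ref{key}, an inequality for arrays of vectors. We deduce it from an inequality for arrays of projections. In the next two lemmas $h\geq2$ and $c\geq1$ are integers, a \emph{projection} means an orthogonal projection of rank $c$ on $\R^{hc}$, and $\tau:=\frac1c\tr$. Note that $\tau(\Pi)=1$ and $\tau(\Pi\Pi')\geq0$ for any projections $\Pi,\Pi'$.

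\begin{lem}\label{line}
Let $F=\sum_{j=1}^kt_j\Pi_j$, where $k\geq h$, the $t_j$ are positive and the $\Pi_j$ are projections. Then there are $\theta_1,\cdots,\theta_k\in[0,1]$ such that
$$\sum_j\theta_j=h\quad\text{and}\quad\sum_j\theta_j\tau(\Pi_jF)\geq\sum_jt_j.$$
\end{lem}
\begin{proof}
Let $F^+$ be the inverse of $F$ on its image, extended by zero on its kernel, and put $\theta_j^0:=t_j\tau(\Pi_jF^+)$. Since $t_j\Pi_j\leq F$, the matrix $t_j(F^+)^{1/2}\Pi_j(F^+)^{1/2}$ lies between $0$ and $I$. Its rank is at most $c$, so $0\leq\theta_j^0\leq1$. Moreover $\sum_j\theta_j^0=\tau(FF^+)\leq h$.

The image of $\Pi_j$ lies in that of $F$, so $\ip{F^{1/2}\Pi_j}{(F^+)^{1/2}\Pi_j}=c$. The Cauchy-Schwarz inequality gives $\tau(\Pi_jF)\tau(\Pi_jF^+)\geq1$, that is, $\theta_j^0\tau(\Pi_jF)\geq t_j$. As $k\geq h$, we can increase the $\theta_j^0$ within $[0,1]$ until their sum is $h$.
\end{proof}

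The next proof studies the support of a minimizer on a simplex, an idea that goes back to Motzkin-Straus \cite{MS}.

\begin{lem}\label{array}
For any nonnegative array $t$ and any projections $\Pi_u$, $u\in\Omega$,
$$G(t,\Pi):=(h-1)\sum_{u\sim v}t_ut_v\tau(\Pi_u\Pi_v)+\Gamma(t)-\frac{h-1}{h}T^2\geq0.$$
\end{lem}
\begin{proof}
The pairs $(t,\Pi)$ with $T=1$ form a compact set. Let $(t,\Pi)$ be a minimum point of $G$ on this set, and suppose that the minimum $\gamma$ is negative. Put $\nu:=\frac1h-\gamma$, so that $h\nu>1$.

\emph{Step 1. Every line contains at most $h-1$ positive entries of $t$.}
Since $G$ is a quadratic form in $t$, the Lagrange multiplier rule and Euler's identity give $\partial G/\partial t_u=2\gamma$ whenever $t_u>0$. For such a cell $u=(i,j)$, by (\ref{Gamma}) this reads
$$(h-1)\sum_{v\sim u}t_v\tau(\Pi_u\Pi_v)=y_i+(z_j-t_{ij})-\nu.$$
Keeping only the cells $v$ of row $i$ and writing $F_i:=\sum_lt_{il}\Pi_{il}$, we get
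\begin{equation}\label{lagrange}
(h-1)\tau(\Pi_{ij}F_i)\leq y_i+(z_j-t_{ij})-\nu\qquad\text{if }t_{ij}>0.
\end{equation}
Suppose that row $i$ has at least $h$ positive entries. Apply Lemma \ref{line} to them, multiply (\ref{lagrange}) by $\theta_j$, and sum. The numbers $z_j-t_{ij}$ are nonnegative and their sum over all $j$ is $1-y_i$. Hence
$$(h-1)y_i\leq hy_i+(1-y_i)-h\nu<(h-1)y_i,$$
which is absurd. Columns are treated in the same way.

\emph{Step 2. The array $t$ has at most $h-1$ nonzero rows and at most $h-1$ nonzero columns.}
Discarding the terms with $u\neq v$ in the first sum of $G$ gives
$$G(t,\Pi)\geq G_0(t):=h\sum_ut_u^2-\sum_iy_i^2-\sum_jz_j^2+\frac1hT^2.$$
Let $t'$ be a nonnegative array of total sum $1$ with at most $h$ positive entries on each line. K\"onig's theorem \cite{Ko} states that a bipartite graph of maximal degree at most $h$ has a proper edge colouring with $h$ colours. So the support of $t'$ can be coloured with $h$ colours in such a way that no colour is repeated on a line. Assigning $h$ mutually orthogonal projections to the colours, we find $\Pi'$ with $G(t',\Pi')=G_0(t')$. Therefore $G_0(t')\geq\gamma$.

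By Step 1 this applies to $t'=t$, so $G_0(t)=\gamma$. It also applies to $t'=(1-\varepsilon)t+\varepsilon E_{ij}$ for small $\varepsilon>0$, and for small $\varepsilon<0$ if $t_{ij}>0$. Differentiating at $\varepsilon=0$ yields $ht_{ij}\geq y_i+z_j-\nu$, with equality if $t_{ij}>0$. In other words,
$$ht_{ij}=\max\{y_i+z_j-\nu,\,0\}\qquad\text{for all }(i,j)\in\Omega.$$
Consequently a row with the largest $y_i$ has a positive entry in every nonzero column. By Step 1 there are at most $h-1$ such columns, and the same argument applies to rows.

\emph{Step 3.} After deleting or adding zero lines, which does not change $G_0$, we may regard $t$ as an $h\times h$ array. Then
$$\gamma=G_0(t)=h\sum_{i,j=1}^h\Big(t_{ij}-\frac{y_i}h-\frac{z_j}h+\frac1{h^2}\Big)^2\geq0,$$
a contradiction.
\end{proof}

\begin{prop}\label{key}
Let $x_u\in\R^m$ for $u\in\Omega$, and put $t_u:=\|x_u\|^2$. If $h\geq2$ is an integer and $\sum_ux_ux_u^t\leq\frac ThI_m$, then
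$$(h-1)\sum_{u\not\sim v}\ip{x_u}{x_v}^2\leq\Gamma(t).$$
\end{prop}
\begin{proof}
We may suppose $T>0$. After scaling, rotating $\R^m$ and deleting the coordinates on which all $x_u$ vanish, we have
$$T=h,\qquad\sum_ux_ux_u^t=\diag(\omega_1,\cdots,\omega_m),\qquad0<\omega_r\leq1.$$
By Horn's theorem \cite{Horn}, any vector in $[0,1]^m$ with integer sum $h$ is the diagonal of a real symmetric idempotent matrix of rank $h$. Write this matrix as $\Xi^t\Xi$ with $\Xi\in M(h,m)$ and $\Xi\Xi^t=I_h$. The columns of $\Xi$ are then $\sqrt{\omega_r}\,\xi_r$, where the $\xi_r\in\R^h$ are unit vectors and $\sum_r\omega_r\xi_r\xi_r^t=I_h$.

For a suitable $c$ there is a Clifford system $P_1,\cdots,P_m$ on $\R^c$, that is, a family of symmetric matrices with $P_rP_s+P_sP_r=2\delta_{rs}I_c$ (see \cite{FKM81}). Writing $x_u=(x_u^1,\cdots,x_u^m)^t$, define
$$V_u:=\sum_{r=1}^mx_u^r\,\xi_r\otimes P_r\in M(hc,c).$$
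Then
\begin{equation}\label{dilation}
V_u^tV_v=\ip{x_u}{x_v}I_c+\sum_{r\neq s}x_u^rx_v^s\ip{\xi_r}{\xi_s}P_rP_s,
\end{equation}
and the last sum is skew-symmetric. In particular $V_u^tV_u=t_uI_c$, so $V_uV_u^t=t_u\Pi_u$ for a projection $\Pi_u$ of rank $c$, which is arbitrary if $t_u=0$. By (\ref{dilation}),
$$t_ut_v\tau(\Pi_u\Pi_v)=\frac1c\|V_u^tV_v\|^2\geq\ip{x_u}{x_v}^2.$$
On the other hand $\sum_ut_u\Pi_u=\sum_r\omega_r\xi_r\xi_r^t\otimes I_c=I_{hc}$, and so
$$\sum_{u,v}t_ut_v\tau(\Pi_u\Pi_v)=h=\frac{T^2}h.$$
Lemma \ref{array} therefore says that $(h-1)\sum_{u\not\sim v}t_ut_v\tau(\Pi_u\Pi_v)\leq\Gamma(t)$, and the proposition follows.
\end{proof}

We now relate arrays of vectors to commutators. Let $B_1,\cdots,B_m\in\Q(p,q)$ have upper right blocks $a_1,\cdots,a_m$. Call the tuple \emph{normalized} if $\sum_ra_ra_r^t$ and $\sum_ra_r^ta_r$ are diagonal. Every tuple becomes normalized after conjugation by an element of $\operatorname{O}(p)\times\operatorname{O}(q)$. Put
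$$x_{ij}:=\big((a_1)_{ij},\cdots,(a_m)_{ij}\big)^t,\qquad g_{uv}:=\ip{x_u}{x_v},\qquad t_u:=g_{uu}.$$
The matrix $\sum_ux_ux_u^t=(\ip{a_r}{a_s})$ has eigenvalues $\lambda_r/2$, and $T=S/2$. Define
$$W:=\sum_{u\not\sim v}g_{uv}^2,\qquad L:=\sum_{u\sim v,\ u\neq v}g_{uv}^2,\qquad Y:=\sum_{i\neq k,\ j\neq l}(g_{ij,kl}+g_{il,kj})^2.$$
In this notation, Proposition \ref{key} says that for every integer $h\geq2$,
\begin{equation}\label{keyW}
\lambda_1\leq S/h\quad\Longrightarrow\quad(h-1)W\leq\Gamma(t).
\end{equation}

\begin{lem}\label{identity}
Every normalized tuple satisfies $\frac12(J-\sigma_2)=3W-\Gamma(t)-L-Y$.
\end{lem}
\begin{proof}
We have $[B_r,B_s]=\diag(a_ra_s^t-a_sa_r^t,\ a_r^ta_s-a_s^ta_r)$, and hence
$$\begin{aligned}
\frac12J&=\Big\|\sum_ra_ra_r^t\Big\|^2+\Big\|\sum_ra_r^ta_r\Big\|^2-2\sum_{r,s}\tr(a_ra_s^ta_ra_s^t)\\
&=\sum_iy_i^2+\sum_jz_j^2-2\sum_{i,j,k,l}g_{ij,kl}\,g_{il,kj}.
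\end{aligned}$$
In the last sum, the terms with $i=k$ or $j=l$ add up to $\sum_ut_u^2+L$, and the remaining terms add up to $\frac12Y-W$. Furthermore,
$$\frac12\sigma_2=\frac14\Big(S^2-\sum_r\lambda_r^2\Big)=T^2-\sum_{u,v}g_{uv}^2=T^2-\sum_ut_u^2-L-W.$$
Subtract this from the first formula and use (\ref{Gamma}).
\end{proof}

After a rotation, any tuple has the form $B_r=\sqrt{\lambda_r}\,Q_r$ for $r\leq d$ and $B_r=0$ for $r>d$, where $Q_1,\cdots,Q_d$ are orthonormal. Then
\begin{equation}\label{f}
J-\sigma_2=f(\lambda_1,\cdots,\lambda_d),\qquad f(\zeta):=\sum_{1\leq r<s\leq d}w_{rs}\zeta_r\zeta_s,
\end{equation}
where $w_{rs}:=2\|[Q_r,Q_s]\|^2-1$ for $r\neq s$. We shall use the following facts, which are Lemmas 2.3 and 4.1 of \cite{GTZ}.

\begin{lem}[Ge-Tao-Zhou]\label{row}
Let $Q_1,\cdots,Q_d\in\Q(p,q)$ be orthonormal. Then $\sum_{s\neq r}\max\{w_{rs},0\}\leq1$ for each $r$. Moreover, $w_{12}=1$ if and only if $(Q_1,Q_2)$ is orthogonally conjugate to $(\frac12C_1,\frac12C_2)$.
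\end{lem}

Orthonormal triples need a separate estimate.

\begin{lem}\label{triple}
If $Q_1,Q_2,Q_3\in\Q(p,q)$ are orthonormal, then $w_{12}+w_{13}+w_{23}<1$.
\end{lem}
\begin{proof}
Take $B_r=\sqrt2\,Q_r$ for $r=1,2,3$, and normalize this tuple. Then $\sum_ux_ux_u^t=I_3$ and $T=3$. Put $Z:=\sum_{u\sim v}g_{uv}^2=\sum_ut_u^2+L$, so that $W=3-Z$. By (\ref{f}) and Lemma \ref{identity},
$$e:=2(w_{12}+w_{13}+w_{23})=3W-\Gamma(t)-L-Y.$$
Applying (\ref{keyW}) with $h=3$, we obtain
\begin{equation}\label{e1}
e\leq3-Z-L-Y.
\end{equation}
Let $X_i\in M(3,q)$ have columns $x_{i1},\cdots,x_{iq}$. The $3\times3$ matrix $X_iX_i^t$ has trace $y_i$, so
\begin{equation}\label{e2}
\sum_iy_i^2\leq3\sum_i\|X_iX_i^t\|^2=3\sum_{i,j,l}g_{ij,il}^2\leq3Z.
\end{equation}
Likewise $\sum_jz_j^2\leq3Z$. Thus (\ref{Gamma}) gives
\begin{equation}\label{e3}
e=\sum_iy_i^2+\sum_jz_j^2-4Z-Y\leq2Z.
\end{equation}
Adding (\ref{e3}) to twice (\ref{e1}) shows that $e\leq2$.

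Suppose $e=2$. Then $L=Y=0$, $Z=1$, and equality holds throughout (\ref{e2}). Hence $X_iX_i^t=\frac{y_i}3I_3$ for all $i$, and $\sum_iy_i^2=3$. Since $\sum_iy_i=3$, there are $i\neq k$ with $y_i,y_k>0$. The matrices $X_i$ and $X_k$ then have rank $3$, and so does $X_i^tX_k=(g_{ij,kl})_{j,l}$. But $L=Y=0$ means that $X_i^tX_k$ is skew-symmetric, so its rank is even. This contradiction proves $e<2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Normalize the tuple. By (\ref{keyW}) with $h=4$ we have $3W\leq\Gamma(t)$, so $J\leq\sigma_2$ by Lemma \ref{identity}. The bound $\sigma_2\leq\frac{d-1}{2d}S^2$ is the Cauchy-Schwarz inequality. Since $\|D_r\|^2=2$ and $[D_r,D_s]=E_{rs}-E_{sr}$, all $w_{rs}$ vanish for $Q_r=D_r/\sqrt2$. By (\ref{f}), the tuples $(\mu_1D_1,\cdots,\mu_dD_d,0,\cdots,0)$ give equality.

Conversely, suppose that $\lambda_1<S/4$ and $J=\sigma_2$. Then $d\geq5$. The inequality just proved applies to $(\sqrt{\zeta_1}\,Q_1,\cdots,\sqrt{\zeta_d}\,Q_d)$ for all $\zeta$ near $(\lambda_1,\cdots,\lambda_d)$, so $f$ has a local maximum at this point. The Hessian of $f$ is therefore negative semidefinite. Its diagonal is zero, so all $w_{rs}$ vanish.

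Now normalize the tuple $(\sqrt2\,Q_1,\cdots,\sqrt2\,Q_d)$. For this tuple, (\ref{f}), Lemma \ref{identity} and (\ref{keyW}) with $h=5$ give
$$0=3W-\Gamma(t)-L-Y\leq-\frac14\Gamma(t).$$
Hence $\Gamma(t)=0$. Any two cells in the support of $t$ then share a line, which forces the whole support to lie on one line. Thus $\sqrt2\,Q_r=v_rv_0^t+v_0v_r^t$ for some orthonormal vectors $v_0,v_1,\cdots,v_d\in\R^n$. An orthogonal conjugation turns these matrices into $D_1,\cdots,D_d$. \qed

\subsection{Proof of Theorem \ref{thmA} and Corollary \ref{corC}}
Both sides of (\ref{ineqA}) vanish if $d\leq1$, so let $d\geq2$. For $A\subset\{1,\cdots,d\}$, let $\mathbf{1}_A\in\R^d$ be its indicator vector. Then:
\begin{itemize}
\item $f(\mathbf{1}_A)\leq1$ if $|A|\leq2$, by Lemma \ref{row};
\item $f(\mathbf{1}_A)<1$ if $|A|=3$, by Lemma \ref{triple};
\item $f(\mathbf{1}_A)\leq0$ if $|A|\geq4$, by Theorem \ref{thmB} applied to $(Q_r)_{r\in A}$.
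\end{itemize}
Since $f$ is affine in each variable separately,
$$f(\zeta)=\sum_Af(\mathbf{1}_A)\prod_{r\in A}\zeta_r\prod_{r\notin A}(1-\zeta_r).$$
For $\zeta\in[0,1]^d$ this is a convex combination, so $f(\zeta)\leq1$. If $d\geq3$ and $\zeta\in(0,1]^d$, the set $A=\{1,\cdots,d\}$ has positive weight, so $f(\zeta)<1$. Using Lemma \ref{row} once more, we conclude that
$$\begin{aligned}
J-\sigma_2&=\lambda_2^2\,f\Big(1,1,\frac{\lambda_3}{\lambda_2},\cdots,\frac{\lambda_d}{\lambda_2}\Big)+(\lambda_1-\lambda_2)\sum_{s=2}^dw_{1s}\lambda_s\\
&\leq\lambda_2^2+(\lambda_1-\lambda_2)\lambda_2=\lambda_1\lambda_2,
\end{aligned}$$
with strict inequality if $d\geq3$. If $d=2$, equality means $w_{12}=1$, and Lemma \ref{row} identifies the tuple. This proves Theorem \ref{thmA}.

Given $B_1,\cdots,B_m\in\mathcal{S}_n$, consider the matrices $\left(\begin{smallmatrix}0&B_r\\ B_r&0\end{smallmatrix}\right)\in\Q(n,n)$. Passing to them doubles $J$ and doubles each $\lambda_r$. Theorem \ref{thmA} gives $2J\leq4(\sigma_2+\lambda_1\lambda_2)$, which is Corollary \ref{corC}. \qed

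\subsection{Proof of Theorem \ref{thmD}}
Inequality (\ref{ineqD}) is unchanged when the inner product is rescaled, so we assume $\|\delta\|=1$. We use the following standard facts from \cite{Hel}.
\begin{itemize}
\item Every $H\in\p$ lies in a maximal abelian subspace $\mathfrak{a}\subset\p$, and $\p$ is the orthogonal sum of $\mathfrak{a}$ and the spaces $\p_\alpha$, one for each pair $\pm\alpha$ of restricted roots. The operator $\ad H$ is self-adjoint on $\mathfrak{g}$. Its square vanishes on $\mathfrak{a}$ and equals $\ip{\alpha}{H}^2$ on $\p_\alpha$.
\item The restricted roots form an irreducible, possibly nonreduced, root system. Its longest roots, which we call long, all have multiplicity $d_0-1$. The other roots satisfy $\|\alpha\|^2\leq\frac12$.
\item Orthonormal vectors $X,X'$ of a Helgason subspace satisfy $\|[X,X']\|^2=1$; see \cite[Ch.~VII, \S11]{Hel}.
\end{itemize}
The next lemma extends to all root systems an eigenvalue estimate which, for particular classes of matrices, underlies \cite{GT08,Lu11,Ge14,GTZ}.

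\begin{lem}\label{roots}
Let $H\in\p$ be a unit vector, and let $\mathcal{T}_H:=2(\ad H)^2-\operatorname{Id}$, acting on $\p$. The sum of the positive eigenvalues of $\mathcal{T}_H$, counted with multiplicity, is at most $d_0-1$. If equality holds, then $\mathcal{T}_H$ is invertible, and for some $k\geq1$ its only positive eigenvalue is $1/k$, with eigenspace a sum of $k$ long root spaces.
\end{lem}
\begin{proof}
Choose $\mathfrak{a}\ni H$, and let $\alpha_1,\cdots,\alpha_k$ be the roots with $\ip{\alpha_i}{H}>1/\sqrt2$. We may assume $k\geq1$. These roots are long, and each makes an angle less than $\pi/4$ with $H$. For $i\neq j$ the integer $2\ip{\alpha_i}{\alpha_j}$ therefore lies strictly between $0$ and $2$, so it equals $1$. The largest eigenvalue of the Gram matrix of the $\alpha_i$ is thus $\frac{k+1}2$. It is simple, with eigenvector $(1,\cdots,1)$. Hence the sum of the positive eigenvalues of $\mathcal{T}_H$ is
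$$(d_0-1)\sum_{i=1}^k\big(2\ip{\alpha_i}{H}^2-1\big)\leq(d_0-1)(k+1-k)=d_0-1.$$
Equality forces $H=\sqrt{\frac2{k(k+1)}}\sum_i\alpha_i$. In that case, for any root $\alpha$,
$$2\ip{\alpha}{H}^2=\frac{n_\alpha^2}{k(k+1)},\qquad n_\alpha:=\sum_i2\ip{\alpha}{\alpha_i}\in\mathbb{Z}.$$
This is never $1$, because $k(k+1)$ is not a square. For $\alpha=\alpha_i$ it equals $1+\frac1k$.
\end{proof}

Choose $Q_1,\cdots,Q_d\in\p$ and define $w_{rs}$ as in (\ref{f}). We have $w_{rs}=\ip{\mathcal{T}_{Q_r}Q_s}{Q_s}\leq1$, which gives
\begin{equation}\label{D1}
J\leq S^2-\sum_r\lambda_r^2\leq\Big(1-\frac1d\Big)S^2.
\end{equation}
By Lemma \ref{roots}, $\sum_{s\neq r}\max\{w_{rs},0\}\leq d_0-1$ for each $r$. Therefore
\begin{equation}\label{D2}
\begin{aligned}
2J&=S^2-\sum_r\lambda_r^2+\sum_{r\neq s}w_{rs}\lambda_r\lambda_s\\
&\leq S^2-\sum_r\lambda_r^2+\sum_{r\neq s}\max\{w_{rs},0\}\frac{\lambda_r^2+\lambda_s^2}2\leq S^2+(d_0-2)\sum_r\lambda_r^2.
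\end{aligned}
\end{equation}
Adding $d_0-2$ times the first inequality of (\ref{D1}) to (\ref{D2}), we get $d_0J\leq(d_0-1)S^2$. Together with (\ref{D1}), this proves (\ref{ineqD}). For the equality condition we distinguish three cases.

$(1)$ Let $d\leq d_0$. By (\ref{D1}), equality holds if and only if $\lambda_1=\cdots=\lambda_d$ and all $w_{rs}=1$. The last condition holds in a Helgason subspace. Conversely, suppose $w_{1s}=1$ for all $s\geq2$, and choose $\mathfrak{a}\ni Q_1$. Then $Q_2,\cdots,Q_d$ are eigenvectors of $(\ad Q_1)^2$ with eigenvalue $1$. So $Q_1$ is a long root $\delta$, and $Q_2,\cdots,Q_d\in\p_\delta$.

$(2)$ Let $d>d_0\geq3$. Equality would force equality in the first inequality of (\ref{D1}), so all $w_{rs}=1$. This contradicts $\sum_{s\geq2}w_{1s}\leq d_0-1$.

$(3)$ Let $d>d_0=2$, and suppose that equality holds. By (\ref{D2}), we have $\sum_{s\geq2}w_{1s}=1$, and $\lambda_r=\lambda_s$ whenever $w_{rs}>0$. Thus the compression of $\mathcal{T}_{Q_1}$ to $U:=\Span\{Q_2,\cdots,Q_d\}$ has trace $1$, and $Q_1$ gives equality in Lemma \ref{roots}. As $\mathcal{T}_{Q_1}$ is invertible, $U$ must be its positive eigenspace. It follows that $k=d-1$ and $w_{1s}=\frac1{d-1}>0$ for $s\geq2$, so $\lambda_1=\cdots=\lambda_d$. We may now take any unit vector $X\in\Span\{Q_1,\cdots,Q_d\}$ as $Q_1$, and so the largest eigenvalue of $\mathcal{T}_X$ is $\frac1{d-1}<1$. However, $U$ contains a unit vector $X$ of a long root space $\p_\alpha$, and for it
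$$\ip{\mathcal{T}_X\alpha}{\alpha}=2\|[\alpha,X]\|^2-1=1.$$
This contradiction completes the proof. \qed

\subsection{Normal scalar curvature inequalities}
Let $M^n\subset N^{n+m}(\kappa)$ be any submanifold, with curvature tensor $R$ and normal curvature tensor $R^\bot$. In orthonormal tangent and normal bases $\{e_i\}$ and $\{\xi_r\}$,
$$\rho=\frac{2}{n(n-1)}\sum_{i<j}\ip{R(e_i,e_j)e_j}{e_i},\quad
\rho^\bot=\frac2{n(n-1)}\Big(\sum_{i<j}\sum_{r<s}\ip{R^\bot(e_i,e_j)\xi_r}{\xi_s}^2\Big)^{\frac12}.$$
For the tuple of traceless parts of the shape operators, the Gauss and Ricci equations give (see \cite[Section 2.1]{GLTZ24})
$$n(n-1)(\|H\|^2+\kappa-\rho)=S,\qquad n(n-1)\rho^\bot=\sqrt J.$$
An austere submanifold has $H=0$, so (\ref{geoA}) and (\ref{geoB}) are restatements of (\ref{ineqA}) and (\ref{ineqB}). This proves Theorem \ref{thmE}. In the same way, Corollary \ref{corC} shows that every submanifold of $N^{n+m}(\kappa)$ satisfies
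$$(\rho^\bot)^2\leq(\|H\|^2+\kappa-\rho)^2-\frac{(\lambda_1-\lambda_2)^2+\sum_{r\geq3}\lambda_r^2}{n^2(n-1)^2},$$
where the $\lambda_r$ are those of the traceless shape operators.

\section{Examples}\label{sec3}
\subsection{Sharpness of Theorems \ref{thmA} and \ref{thmB}}
The pair $(\mu_1C_1,\mu_2C_2)$ gives equality in (\ref{ineqA}) for all $\mu_1,\mu_2$, so the coefficient of $(\lambda_1-\lambda_2)^2$ is optimal. For $(D_1,\cdots,D_d)$ we have $S^2-2J=4d$, $\lambda_1=\lambda_2$ and $\sum_{r\geq3}\lambda_r^2=4(d-2)$. Letting $d\to\infty$ shows that the coefficient of $\sum_{r\geq3}\lambda_r^2$ is optimal among constants independent of $p$ and $q$.

For $0<\theta<\pi/4$, consider the normalized tuple in $\Q(2,4)$ with blocks
$$a_1=\cos\theta\,E_{11}+\sin\theta\,E_{22},\qquad a_2=\cos\theta\,E_{12}-\sin\theta\,E_{21},$$
$$a_3=\sqrt{\cos2\theta}\,E_{13},\qquad a_4=\sqrt{\cos2\theta}\,E_{14}.$$
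Here $L=Y=0$, $W=4\sin^2\theta\cos^2\theta$ and $\Gamma(t)=4\sin^2\theta\,(\cos^2\theta+2\cos2\theta)$. By Lemma \ref{identity},
$$J-\sigma_2=16\sin^4\theta>0,\qquad\text{while}\qquad\frac{\lambda_1}S=\frac1{4\cos^2\theta}.$$
Letting $\theta\to0$ shows that the threshold $1/4$ in Theorem \ref{thmB} is optimal.

At the threshold itself there are further cases of equality. If $a_1,\cdots,a_4\in M(4,4)$ are the left multiplications by $1,\mathbf{i},\mathbf{j},\mathbf{k}$ on the quaternions, then $\lambda_1=\cdots=\lambda_4=8$ and $J=\sigma_2=384$.

\subsection{Optimal constants for some symmetric spaces}
By Theorem \ref{thmD}, the maximum of $J/S^2$ over all nonzero tuples in $\p$ is $\|\delta\|^2(1-1/d_0)$. Table \ref{tab} lists some values. Matrices carry the Frobenius norm. A compact simple Lie algebra $\mathfrak{u}$, with dual Coxeter number $h^\vee$, carries the negative of its Killing form and is identified with $\p=\mathbf{i}\mathfrak{u}\subset\mathfrak{u}\otimes\mathbb{C}$.

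\begin{table}[h]
\caption{Optimal DDVV constants}\label{tab}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
$\p$ & $\mathfrak{g}$ & $\|\delta\|^2$ & $d_0$ & $\max J/S^2$\\
\hline
$\Q(n-1,1)$, $n\geq3$ & $\mathfrak{so}(n-1,1)$ & $1/2$ & $n-1$ & $\frac{n-2}{2(n-1)}$\\
$\Q(p,q)$, $p,q\geq2$, $n\geq5$ & $\mathfrak{so}(p,q)$ & $1$ & $2$ & $1/2$\\
traceless real symmetric & $\mathfrak{sl}(n,\R)$ & $2$ & $2$ & $1$\\
traceless complex Hermitian & $\mathfrak{sl}(n,\mathbb{C})$ & $2$ & $3$ & $4/3$\\
traceless quaternionic Hermitian & $\mathfrak{sl}(n,\mathbb{H})$ & $2$ & $5$ & $8/5$\\
compact simple $\mathfrak{u}$ & $\mathfrak{u}\otimes\mathbb{C}$ & $1/h^\vee$ & $3$ & $2/(3h^\vee)$\\
\hline
\end{tabular}
\end{table}

\subsection{A Segre submanifold}\label{segre}
Let $\Sigma^n\cong(\mathbf{S}^1\times\mathbf{S}^{n-1})/\mathbb{Z}_2$ be the image of the classical isometric immersion
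$$\mathbf{S}^1\times\mathbf{S}^{n-1}\longrightarrow\mathbf{S}^{2n-1}\subset\mathbb{C}^n,\qquad(e^{\mathbf{i}\theta},x)\longmapsto e^{\mathbf{i}\theta}x.$$
For $v,v'\in T_x\mathbf{S}^{n-1}$ its second fundamental form is given by
$$\II(\partial_\theta,v)=\mathbf{i}e^{\mathbf{i}\theta}v,\qquad\II(\partial_\theta,\partial_\theta)=\II(v,v')=0.$$
It is parallel, and in suitable bases the shape operators are $D_1,\cdots,D_{n-1}$. Thus $\Sigma^n$ is austere of type $\Q(n-1,1)$, with $\lambda_1=\cdots=\lambda_{n-1}=2$ and $S=2(n-1)$. For $n\geq5$ it gives equality in (\ref{geoB}) at every point.

\section{Simons-type Gap Theorem}\label{sec4}
At each point of a submanifold, put
$$\lambda_*:=\begin{cases}\lambda_2&\text{if }\lambda_1\geq S/4,\\ 0&\text{if }\lambda_1<S/4.\end{cases}$$
Since $\lambda_1+\lambda_*\leq S$, the pinching condition below is satisfied whenever $S\leq n$.

\begin{thm}\label{Simons}
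Let $M^n\subset\mathbf{S}^{n+m}$ be closed, connected and austere of type $\Q(p,q)$. Then
$$\int_M(S+\lambda_1+\lambda_*-2n)S\,dV_M\geq2\int_M\|\nabla\II\|^2\,dV_M.$$
If $S+\lambda_1+\lambda_*\leq2n$ everywhere, then, up to a totally geodesic inclusion and an isometry of the sphere, the image of $M$ is one of the following:
\begin{itemize}
\item[(1)] a totally geodesic sphere;
\item[(2)] the Clifford torus $\mathbf{S}^{n/2}(\sqrt{1/2})\times\mathbf{S}^{n/2}(\sqrt{1/2})$, with $n$ even;
\item[(3)] the Segre submanifold $\Sigma^n$, with $n\geq6$.
\end{itemize}
In the last two cases $S+\lambda_1+\lambda_*\equiv2n$.
\end{thm}
\begin{proof}
Simons' identity \cite{Sim,CDK} for a minimal submanifold of the unit sphere reads
$$\frac12\Delta S=\|\nabla\II\|^2+nS-J-\sum_r\lambda_r^2.$$
By Theorems \ref{thmA} and \ref{thmB}, we have $J\leq\sigma_2+\lambda_1\lambda_*$. Hence
\begin{equation}\label{S1}
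2J+2\sum_r\lambda_r^2\leq S^2+\sum_r\lambda_r^2+2\lambda_1\lambda_*\leq S(S+\lambda_1+\lambda_*).
\end{equation}
Indeed, the difference of the two sides of the second inequality is
\begin{equation}\label{S2}
\sum_{r\geq3}\lambda_r(\lambda_1+\lambda_2-\lambda_r)\ \text{ if }\lambda_1\geq S/4,\qquad\sum_r\lambda_r(\lambda_1-\lambda_r)\ \text{ if }\lambda_1<S/4.
\end{equation}
Therefore $\Delta S\geq2\|\nabla\II\|^2+S(2n-S-\lambda_1-\lambda_*)$, and integration gives the first assertion.

Assume now the pinching condition. Then $S$ is subharmonic, hence constant, and $\nabla\II=0$. In particular the $\lambda_r$ are constant. If $S=0$, we are in case (1). Otherwise $S+\lambda_1+\lambda_*=2n$, and both inequalities in (\ref{S1}) are equalities.

Suppose $\lambda_1\geq S/4$. By (\ref{S2}) we have $\lambda_3=0$, so $S=n$. By \cite[Theorem 4.3]{GTZ}, a closed austere submanifold of type $\Q(p,q)$ with $S\leq n$ is either totally geodesic or the Clifford torus in (2). So we are in case (2).

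Suppose $\lambda_1<S/4$. By (\ref{S2}) and the equality condition of Theorem \ref{thmB}, at any point there are bases in which the shape operators are
$$A_r=\mu D_r\ \text{ for }r\leq d,\qquad A_r=0\ \text{ for }r>d,$$
where $\mu>0$, $d\geq5$ and $(d+1)\mu^2=n$. The tensor
$$\sum_rA_r^2=\mu^2(E_{11}+\cdots+E_{dd}+dE_{nn})$$
is parallel, and $d\mu^2$ is a simple eigenvalue of it. Its unit eigenvector $e_n$ is thus locally a parallel vector field. The Gauss equation now gives
$$0=\ip{R(e_1,e_n)e_n}{e_1}=1-\mu^2.$$
So $\mu=1$ and $d=n-1$, whence $n\geq6$ and $m\geq n-1$.

After an isometry of $\mathbf{S}^{n+m}$, the submanifolds $M$ and $\Sigma^n$ therefore have a common point at which their tangent spaces and second fundamental forms agree. Both have parallel second fundamental form. Along a geodesic from this point, the position vector and parallel tangent and normal frames satisfy the Gauss-Weingarten equations. These form a linear system with constant coefficients, and the system and its initial values are the same for $M$ and $\Sigma^n$. Corresponding geodesics thus coincide in the sphere. Since both submanifolds are complete and connected, they have the same image.

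The last assertion follows from $S=\lambda_1=n$ for the Clifford torus and from Section \ref{segre} for $\Sigma^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B91} R. L. Bryant, \emph{Some remarks on the geometry of austere manifolds}, Bol. Soc. Brasil. Mat. (N.S.) \textbf{21} (1991), 133--157.

\bibitem{CDK} S. S. Chern, M. do Carmo and S. Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, in: Functional Analysis and Related Fields, Springer, 1970, 59--75.

\bibitem{DDVV99} P. J. De Smet, F. Dillen, L. Verstraelen and L. Vrancken, \emph{A pointwise inequality in submanifold theory}, Arch. Math. (Brno) \textbf{35} (1999), 115--128.

\bibitem{FKM81} D. Ferus, H. Karcher and H. F. M\"unzner, \emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. \textbf{177} (1981), 479--502.

\bibitem{Fox} D. J. F. Fox, \emph{Sharp commutator bounds on complex simple Lie algebras: the B\"ottcher--Wenzel inequality and the comass of the Cartan $3$-form}, arXiv:2610.11800.

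\bibitem{Ge14} J. Q. Ge, \emph{DDVV-type inequality for skew-symmetric matrices and Simons-type inequality for Riemannian submersions}, Adv. Math. \textbf{251} (2014), 62--86.

\bibitem{GJL} J. Q. Ge, K. Jia and F. G. Li, \emph{The sharp first gap for minimal submanifolds in spheres}, arXiv:2611.08126.

\bibitem{GLTZ24} J. Q. Ge, F. G. Li, Z. Z. Tang and Y. Zhou, \emph{A survey on the DDVV-type inequalities}, arXiv:2402.01085.

\bibitem{GT08} J. Q. Ge and Z. Z. Tang, \emph{A proof of the DDVV conjecture and its equality case}, Pacific J. Math. \textbf{237} (2008), 87--95.

\bibitem{GTZ} J. Q. Ge, Y. Tao and Y. Zhou, \emph{Normal scalar curvature inequality on a class of austere submanifolds}, arXiv:2410.17761.

\bibitem{GXYZ17} J. Q. Ge, S. Xu, H. Y. You and Y. Zhou, \emph{DDVV-type inequality for Hermitian matrices}, Linear Algebra Appl. \textbf{529} (2017), 133--147.

\bibitem{HL82} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

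\bibitem{Hel} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem{Horn} A. Horn, \emph{Doubly stochastic matrices and the diagonal of a rotation matrix}, Amer. J. Math. \textbf{76} (1954), 620--630.

\bibitem{Ko} D. K\"onig, \emph{\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre}, Math. Ann. \textbf{77} (1916), 453--465.

\bibitem{LZ} F. G. Li and Y. H. Zhao, \emph{A curvature gap for minimal submanifolds in spheres}, arXiv:2608.16095.

\bibitem{LY} H. M. Liu and L. Yang, \emph{An optimal pinching theorem on compact minimal submanifolds in the Euclidean spheres via eigenvalues of fundamental matrices}, arXiv:2609.26309.

\bibitem{Lu11} Z. Q. Lu, \emph{Normal scalar curvature conjecture and its applications}, J. Funct. Anal. \textbf{261} (2011), 1284--1308.

\bibitem{MS} T. S. Motzkin and E. G. Straus, \emph{Maxima for graphs and a new proof of a theorem of Tur\'an}, Canad. J. Math. \textbf{17} (1965), 533--540.

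\bibitem{Sim} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem{XZ} H. W. Xu and E. T. Zhao, \emph{The pinching constant for closed minimal submanifolds of high codimension in the sphere}, arXiv:2609.04631.

\end{thebibliography}

\end{document}
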